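\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\jump}{{=^{+}}}
\newcommand{\jjump}{{=^{++}}}

\title{From the dynamics of subgroups to the generic complexity of permutation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

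\begin{document}

\begin{abstract}
Let $G$ be a countable group and $X!$ the symmetric group of a countably infinite set. Glasner, Kitroser and Melleray proved that $\Hom(G,X!)$ has a comeager isomorphism class exactly when the isolated subgroups are dense in $\Sub(G)$. We show that this is the first of exactly four possibilities. For every $G$, the generic Borel complexity of isomorphism on $\Hom(G,X!)$ is trivial, $E_0$, $E_0^{\N}$ or $\jump$, and the conjugation action on $\Sub(G)$ determines which. All four occur for finitely presented groups. For actions of a finitely generated group on the random graph there is a gap instead: either one class is comeager, or isomorphism is at least as complex as $\jjump$ on every non-meager Borel set. This bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

The subgroups of a countable group $G$ form a compact subspace $\Sub(G)$ of $\{0,1\}^G$, the Chabauty space, on which $G$ acts by conjugation. The actions of $G$ on a countably infinite set $X$ form a Polish space $\Hom(G,X!)$, where $X!$ is the symmetric group with the topology of pointwise convergence. Glasner, Kitroser and Melleray call $G$ \emph{solitary} if the isolated points of $\Sub(G)$ are dense. Their main theorem \cite[Theorem 1.3]{GKM} says that $G$ is solitary if and only if some isomorphism class is comeager in $\Hom(G,X!)$. Doucha and Malicki \cite{DM} gave another proof, and Doucha, Melleray and Tsankov \cite{DMT} derived the theorem from a general criterion for the existence of a comeager class.

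For a group that is not solitary, these results say only that every class is meager. We will describe the generic actions of an arbitrary countable group and determine exactly how hard it is to classify them.

We write $E\le_B E'$ if there is a Borel map $f$ with $z\mathrel{E}w\iff f(z)\mathrel{E'}f(w)$. The benchmarks that we need form a strictly increasing chain (see \cite{Gao}):
\[ \mathbf 1\ <_B\ E_0\ <_B\ E_0^{\N}\ <_B\ \jump\ <_B\ \jjump . \]
Here $\mathbf 1$ has a single class, $E_0$ is eventual equality on $2^\N$, and $E_0^\N$ is its countable power. The relation $\jump$ is equality of countable subsets of $2^\N$, given by enumerations, and $\jjump$ is equality of countable sets of such sets.

\begin{definition}
An equivalence relation $E$ on a Polish space has \emph{generic complexity} $E'$ if $E|C\le_B E'$ for some comeager Borel set $C$, and $E'\le_B E|C$ for every comeager Borel set $C$.
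\end{definition}

The generic complexity, when it exists, is unique up to bireducibility. It is $\mathbf 1$ exactly when there is a comeager class. We will read it off the following decomposition of $\Sub(G)$.

\begin{definition}\label{def:comp}
A nonempty open set $U\subseteq\Sub(G)$ is \emph{transitive} if for all nonempty open $V,V'\subseteq U$ some conjugate of $V$ meets $V'$. A \emph{component} is a maximal transitive set. It is \emph{perfect} if it has no isolated points. The \emph{diffuse part} is the complement of the closure of the union of all components.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be a countable group, $D$ the diffuse part of $\Sub(G)$, and $m$ the number of perfect components. Isomorphism on $\Hom(G,X!)$ has generic complexity
\begin{enumerate}
\item $\mathbf 1$, if $D=\emptyset$ and $m=0$, that is, if $G$ is solitary;
\item $E_0$, if $D=\emptyset$ and $0<m<\infty$;
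\item $E_0^\N$, if $D=\emptyset$ and $m=\infty$;
\item $\jump$, if $D\neq\emptyset$.
\end{enumerate}
In each case the lower bound holds on every non-meager Borel set.
\end{theorem}

The theorem of \cite{GKM} is the distinction between the first case and the other three. It now follows, for example, that $G$ is solitary as soon as some non-meager Borel set of its actions is classified by a real-valued Borel invariant. On the whole space isomorphism is bireducible with $\jump$ whenever $\Sub(G)$ is uncountable (Remark \ref{rem:global}), so the four cases are a feature of generic actions.

Theorem \ref{thm:main} rests on an explicit description of these actions. Form a countable family of Polish spaces $(Y_i)_{i\in I}$ as follows.
\begin{itemize}
\item Choose one subgroup $H$ from each conjugacy class of isolated subgroups. List $\{H\}$ infinitely often if $[N_G(H):H]<\infty$, and once otherwise.
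\item For each perfect component $A$, list once the set $A^\circ$ of those subgroups in $A$ whose conjugacy class is dense in $A$.
\item If $D\ne\emptyset$, list $D$ infinitely often.
\end{itemize}
For $y\in Y=\prod_{i}Y_i$, let $\tau_y$ be the $G$-set $\bigsqcup_i G/y_i$. When $G$ is solitary, $Y$ is a point and $\tau_y$ is the generic representation found in \cite{GKM}.

\begin{theorem}\label{thm:structure}
An isomorphism-invariant property of $G$-sets is generic in $\Hom(G,X!)$ if and only if $\tau_y$ has it for generic $y\in Y$.
\end{theorem}

Finitely generated free groups are solitary \cite{GKM}. The next theorem shows that the other three cases also occur for finitely presented groups.

\begin{theorem}\label{thm:examples}
The generic complexity of isomorphism on $\Hom(G,X!)$ is
\begin{enumerate}
\item $E_0$, if $G$ is a free product of two nontrivial countable groups which are not both finitely generated and LERF, for example $BS(1,2)*\Z$;
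\item $E_0^\N$, if $G$ is a Baumslag--Solitar group $BS(k,l)$ with $|k|,|l|\ge2$ and $|k|\ne|l|$;
\item $\jump$, if $G=\F_2\times\F_2$, and also for some hyperbolic groups $G$.
\end{enumerate}
\end{theorem}

In \cite[Question 1.10]{GKM} it is asked what happens, for finitely generated groups, when $X!$ is replaced by another Polish group. For the automorphism group of the random graph $\R$, a criterion for a comeager class in terms of finite double coset spaces is stated in \cite[Proposition 5.2]{GKM}. We show that none of the cases (2)--(4) of Theorem \ref{thm:main} occurs for this target.

\begin{theorem}\label{thm:graph}
For a finitely generated group $G$, exactly one of the following holds.
\begin{enumerate}
\item $\Hom(G,\Aut(\R))$ has a comeager isomorphism class.
\item $\jjump$ is Borel reducible to isomorphism on every non-meager Borel subset of $\Hom(G,\Aut(\R))$.
\end{enumerate}
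If $G$ is a Tarski monster, the generic complexity is exactly $\jjump$.
\end{theorem}

We do not determine whether the bound in (2) is exact for every group to which it applies.

The complexity of equivalence relations on non-meager sets was studied by Kanovei, Sabok and Zapletal \cite{KSZ}, who showed that $\jump$ keeps its complexity on every such set. Shani \cite{Shani} proved the same for suitable presentations of $\jjump$ and the higher finite jumps. For actions of countable groups the basic result is the theorem of Sullivan, Weiss and Wright \cite{SWW}, which we apply to the perfect components. The proof of Theorem \ref{thm:graph} adapts the construction of Borel structures by repeated duplication, due to Petrov and Vershik \cite{PV} and developed in \cite{AFP}.

Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:structure} is proved in Section \ref{sec:structure} and Theorem \ref{thm:main} in Section \ref{sec:main}, both in a more general form where the stabilizers are confined to an invariant $G_\delta$ set. Sections \ref{sec:examples} and \ref{sec:graph} contain the proofs of Theorems \ref{thm:examples} and \ref{thm:graph}.

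\section{Generic properties of equivalence relations and subgroups}\label{sec:prelim}

\subsection{Category preserving maps}
Our reference for descriptive set theory is \cite{Kechris}. We call a continuous map between Polish spaces \emph{category preserving} if its image is dense and the image of every nonempty open set is somewhere dense. The inclusion of a dense $G_\delta$ set is an example. The two lemmas of this subsection are standard; for the second, compare \cite{Shani}.

\begin{lemma}\label{lem:transfer}
Let $f:\Omega\to Z$ be category preserving.
\begin{enumerate}
\item Images and preimages of comeager sets are comeager.
\item Let $E$ be an equivalence relation on $Z$ and $E'$ its pullback to $\Omega$. For every comeager Borel $C\subseteq Z$ there is a comeager Borel $C'\subseteq\Omega$ with $E'|C'\le_B E|C$. The same holds with the roles of $Z$ and $\Omega$ exchanged.
\end{enumerate}
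\end{lemma}
\begin{proof}
The preimage of a closed nowhere dense set is closed and nowhere dense, so preimages of meager sets are meager. Let $C'\subseteq\Omega$ be comeager and Borel. Then $f(C')$ is analytic and has the Baire property. If it were meager in a nonempty open set $V$, then $C'$ would be meager in the nonempty open set $f^{-1}(V)$. This proves (1).

For (2), given $C$, take $C'=f^{-1}(C)$. Given $C'$, the Jankov--von Neumann theorem provides a Baire measurable section $f(C')\to C'$ of $f$. It is continuous on a dense $G_\delta$ set $C$, and there it is the required reduction.
\end{proof}

Thus both upper and lower bounds on generic complexity pass in either direction along category preserving maps.

\begin{lemma}\label{lem:vaught}
Let a Polish group $P$ act continuously on a Polish space $Z$, with each orbit contained in a class of $E$. For every comeager Borel $C\subseteq Z$ there is a $P$-invariant comeager Borel set $C^*$ with $E|C^*\le_B E|C$. If there is a dense orbit, the same is true for every non-meager Borel $C$.
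\end{lemma}
\begin{proof}
Let $C^*$ be the set of $z$ such that $gz\in C$ for generic $g\in P$. It is Borel and invariant, and it is comeager by the Kuratowski--Ulam theorem. Large section uniformization \cite[18.6]{Kechris} gives a Borel map $z\mapsto g_z$ on $C^*$ with $g_zz\in C$.

If $C$ is non-meager and there is a dense orbit, then $QC$ is comeager for any countable dense subgroup $Q\le P$. Since $E|QC\le_B E|C$, we may replace $C$ by $QC$.
\end{proof}

\subsection{Components}
Until the end of Section \ref{sec:main} we fix a nonempty conjugation-invariant $G_\delta$ set $S\subseteq\Sub(G)$. Definition \ref{def:comp}, and words such as ``open'' and ``isolated'', now refer to the space $S$. We write $gV$ for the conjugate of a set $V\subseteq S$ by $g$, and $GV$ for the union of these conjugates.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item Every transitive set lies in a component. Components are invariant and pairwise disjoint, so there are countably many.
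\item Every isolated point lies in a component, and its conjugacy class is dense in that component. If $A$ is a perfect component, then $A^\circ$ is a dense $G_\delta$ subset of $A$.
\item The diffuse part $D$ is the largest open set containing no transitive set. It is invariant and has no isolated points. Any two nonempty open sets $U,U'\subseteq D$ have nonempty open subsets $V,V'$ with $GV\cap V'=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be transitive and let $A$ be the interior of $\overline{GU}$. Every nonempty open subset of $A$ has a conjugate meeting $U$, so $A$ is transitive. If a transitive set $U'$ meets $A$, then every nonempty open subset of $U'$ meets the invariant set $A$. Hence $U'\subseteq\overline A$, and so $U'\subseteq A$. This proves (1).

An open singleton is transitive, which gives the first part of (2). The set $A^\circ$ is the intersection of the dense open subsets $GV$ of $A$, as $V$ runs through a countable basis of nonempty open subsets of $A$.

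The first two assertions of (3) follow from (1) and (2). For the last, we may assume that $gU\cap U'\ne\emptyset$ for some $g$. This set is not transitive, so it has nonempty open subsets $W,W'$ with $GW\cap W'=\emptyset$. Take $V=g^{-1}W$ and $V'=W'$.
\end{proof}

In particular, the isolated points are dense in $S$ if and only if $D$ is empty and no component is perfect.

\subsection{Approximating permutation representations}
We write $G_x(\rho)$, or $G_x$, for the stabilizer of $x$ under $\rho$. It depends continuously on $\rho$, so
\[ \Hom_S=\{\rho\in\Hom(G,X!)\mid G_x(\rho)\in S\text{ for all }x\in X\} \]
is a Polish space. A \emph{transversal} for an action is a family containing exactly one point of each orbit. The next lemma is a version for several points of the openness of the stabilizer map \cite[Lemma 2.5]{GKM}.

\begin{lemma}\label{lem:surgery}
Let $\O$ be a neighborhood of $\rho\in\Hom(G,X!)$ and let $(x_i)$ be a transversal for $\rho$. For every sufficiently large finite set $J$ of indices there is a finite symmetric set $1\in F\subseteq G$ with the following property. Suppose that a countably infinite $G$-set $X'$ has points $(x'_j)_{j\in J}$ such that the sets $Fx'_j$ are pairwise disjoint and
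\[ G_{x'_j}\cap F^2=G_{x_j}(\rho)\cap F^2\qquad(j\in J). \]
Then some bijection $X'\to X$ sends each $x'_j$ to $x_j$ and carries the action on $X'$ to an element of $\O$.
\end{lemma}
\begin{proof}
There are finite sets $T\subseteq G$ and $B\subseteq X$ such that $\O$ contains every $\rho'$ with $\rho'(g)b=\rho(g)b$ for $g\in T$, $b\in B$. Let $J$ include the indices of all orbits meeting $B$. Choose a finite set $F_0$ with $B\subseteq\bigcup_{j\in J}\rho(F_0)x_j$, and let $F\supseteq F_0\cup TF_0$. By the hypotheses,
\begin{equation}\label{eq:partial}
fx'_j\longmapsto\rho(f)x_j\qquad(f\in F,\ j\in J)
\end{equation}
is a well-defined injection on a finite subset of $X'$. Extend it to a bijection and let $\rho'$ be the transported action. For $g\in T$ and $b=\rho(f)x_j$ with $f\in F_0$, we get $\rho'(g)b=\rho(gf)x_j=\rho(g)b$.
\end{proof}

\section{Generic permutation representations}\label{sec:structure}

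Define $(Y_i)_{i\in I}$, $Y$ and $\tau_y$ as in the introduction, using the space $S$. Put $U_i=A$ if $Y_i=A^\circ$ for a perfect component $A$, and $U_i=Y_i$ otherwise. The sets $U_i$ are open, and for any $i,j$ either $U_i=U_j$ or $GU_i\cap U_j=\emptyset$. We call $U_i$ the \emph{kind} of the index $i$, and also the kind of any orbit whose stabilizers lie in $GU_i$.

Every $\tau_y$ is infinite. Indeed, if a kind is listed only once, then the corresponding subgroup $y_i$ has infinite index in its normalizer or has infinitely many conjugates.

\begin{proposition}\label{prop:model}
There are a Polish space $\Omega$ and category preserving maps $p:\Omega\to\Hom_S$ and $q:\Omega\to Y$ such that $p(\omega)\cong\tau_{q(\omega)}$ for all $\omega$. Moreover, $\Hom_S$ has a dense isomorphism class.
\end{proposition}
\begin{proof}
Let $\Omega\subseteq\Hom_S\times X^I$ consist of the pairs $(\rho,(x_i))$ in which $(x_i)$ is a transversal for $\rho$ and $G_{x_i}(\rho)\in Y_i$ for all $i$. This is a $G_\delta$ set. Put
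\[ p(\rho,(x_i))=\rho,\qquad q(\rho,(x_i))=(G_{x_i}(\rho))_{i\in I}. \]
Both maps are continuous, $q$ is onto, and $p(\Omega)$ is the set of actions isomorphic to some $\tau_y$.

We first show that $p(\Omega)$ contains a dense class. Choose $y\in Y$ whose coordinates of kind $D$ form a dense subset of $D$. Then every nonempty open $V\subseteq S$ contains the stabilizers of infinitely many points of $\tau_y$. If $V$ meets $D$ or a perfect component, this holds because the stabilizers are dense in that set, which has no isolated points. Otherwise $V$ contains an isolated subgroup $H$. Each orbit isomorphic to $G/H$ has $[N_G(H):H]$ points with stabilizer $H$, and there are infinitely many such orbits when this number is finite.

Given $\rho\in\Hom_S$ and a neighborhood $\O$, take $J$ and $F$ from Lemma \ref{lem:surgery}. By the previous paragraph we can choose points $x'_j\in\tau_y$ one at a time, with stabilizers as in that lemma and outside the sets $F^2x'_k$ for the points already chosen. Hence $\O$ contains a copy of $\tau_y$.

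Now let $O\subseteq\Omega$ be open and $(\rho,(x_i))\in O$. Choose an open neighborhood $\O$ of $\rho$, and $J,F$ as in Lemma \ref{lem:surgery}, so that $O$ contains every $(\rho',(x'_i))\in\Omega$ with $\rho'\in\O$ and $x'_j=x_j$ for $j\in J$. Set
\[ V_j=\{H\in U_j\mid H\cap F^2=G_{x_j}(\rho)\cap F^2\}\qquad(j\in J). \]
Applying the lemma to $\tau_y$ and its base points shows that $q(O)$ contains every $y$ with $y_j\in V_j$ for all $j\in J$. So $q$ is open, and therefore category preserving.

By Lemma \ref{lem:comp}(3), we can shrink the sets $V_j$ of kind $D$ to nonempty open sets whose saturations $GV_j$ are pairwise disjoint. Let $W$ be the set of $\rho'\in\O\cap\Hom_S$ such that $G_{x_j}(\rho')\in V_j$ for $j\in J$ and the points $(x_j)_{j\in J}$ lie in distinct orbits. It is nonempty, by the same application of Lemma \ref{lem:surgery}.

The set $W$ is open. Indeed, let $j\ne k$ be in $J$, and assume the conditions on stabilizers. If $GV_j\cap V_k=\emptyset$, the orbits of $x_j$ and $x_k$ are automatically distinct. Otherwise $V_j=V_k=\{H\}$ with $N_G(H)/H$ finite. In that case the orbits are distinct exactly when $\rho'(g)x_j\ne x_k$ for each $g$ in a finite set of representatives of $N_G(H)/H$.

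Finally, let $\rho'\in W\cap p(\Omega)$. It has as many orbits of each kind as there are indices of that kind, and its stabilizers in a perfect component $A$ belong to $A^\circ$. So $(x_j)_{j\in J}$ extends to a transversal $(x'_i)_{i\in I}$ with $(\rho',(x'_i))\in\Omega$, and this pair lies in $O$. Thus $p(O)\supseteq W\cap p(\Omega)$, which is dense in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The subsets of $\Hom_S$ and $Y$ defined by an isomorphism-invariant property have the same preimage in $\Omega$. By Lemma \ref{lem:transfer}(1), if one of them is comeager then so is the other.
\end{proof}

\section{Generic complexity}\label{sec:main}

We prove the following statement, whose case $S=\Sub(G)$ is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:relative}
Theorem \ref{thm:main} holds for $\Hom_S$, where $D$ is the diffuse part of $S$ and $m$ is the number of perfect components of $S$.
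\end{theorem}

We use two classical results about a nonempty Polish space $Z$ without isolated points.
\begin{itemize}
\item (Sullivan, Weiss and Wright \cite[\S1]{SWW}.) If a countable group acts on $Z$ by homeomorphisms with a dense orbit, then some homeomorphism between dense $G_\delta$ subsets of $Z$ and of $2^\N$ carries the orbit relation to $E_0$.
\item (Mycielski \cite{Myc}.) Given comeager sets $C_n\subseteq Z^n$ for $n\ge1$, there is a dense union of Cantor sets $M\subseteq Z$ such that, for every $n$, all $n$-tuples of distinct points of $M$ lie in $C_n$.
\end{itemize}

\begin{proof}
By Proposition \ref{prop:model} and Lemma \ref{lem:vaught}, a lower bound on all comeager Borel sets gives the same bound on all non-meager Borel sets. By Lemma \ref{lem:transfer}, we may compute the generic complexity on $Y$, for the relation $\tau_y\cong\tau_{y'}$. This relation holds exactly when, after a permutation of $I$ preserving kinds, the coordinates of $y$ and $y'$ are conjugate.

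\medskip
\emph{Case 1: $D=\emptyset$.} If $m=0$, then $Y$ is a point and we are done. Otherwise $Y$ is the product of the $m$ spaces $A^\circ$, and the relation is coordinatewise conjugacy. The theorem of Sullivan, Weiss and Wright applies to each factor. Using Lemma \ref{lem:transfer} again, we may replace our relation by $E_0^m$ on $2^L$, where $L$ is a disjoint union of $m$ copies of $\N$, called rows. For finite $m$, the relation $E_0^m$ is isomorphic to $E_0$. So it remains to prove that $E_0^m\le_B E_0^m|C$ whenever $C=\bigcap_kO_k$ with each $O_k\subseteq2^L$ dense and open.

For a finite set $B\subseteq L$, the set of $w\in2^{L\setminus B}$ all of whose extensions lie in $O_k$ is a finite intersection of dense open sets. Hence there is a finite partial function, with domain disjoint from $B$, all of whose extensions lie in $O_k$. Enumerate $L=\{e_0,e_1,\dots\}$ without repetition. We can then choose recursively finite partial functions $u_k$ and points $r_k\in L$ such that
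\begin{itemize}
\item every extension of $u_k$ lies in $O_k$;
\item $r_k$ is in the same row as $e_k$;
\item the sets $\operatorname{dom}u_0,\{r_0\},\operatorname{dom}u_1,\{r_1\},\dots$ are pairwise disjoint.
\end{itemize}
For $z\in2^L$, let $f(z)$ extend all the $u_k$, take the value $z(e_k)$ at $r_k$, and vanish elsewhere. Then $f$ maps $2^L$ continuously into $C$. In each row, $f(z)$ and $f(z')$ differ in as many places as $z$ and $z'$ do. So $f$ is a reduction.

\medskip
\emph{Case 2: $D\ne\emptyset$.} Let $n_x(\rho)\in\N\cup\{\infty\}$ be the number of orbits of $\rho$ isomorphic to the orbit of $x$. The countable set $\{(G_x(\rho),n_x(\rho))\mid x\in X\}$ is a complete invariant of $\rho$, and it is enumerated in a Borel way. This gives the upper bound $\jump$.

For the lower bound, take a comeager Borel subset of $Y$. By the Kuratowski--Ulam theorem, we can fix the coordinates not of kind $D$ so that the section $C\subseteq D^\N$ is comeager. By Lemma \ref{lem:vaught} we may assume that $C$ is invariant under permutations of the coordinates. Let $C\supseteq\bigcap_kO_k$ with $O_k$ dense and open, and let $O_{k,n}\subseteq D^n$ be the projection of $O_k$ to the first $n$ coordinates. These sets are dense and open. Conjugacy is meager in $D^2$, since it is a countable union of graphs of continuous maps and $D$ has no isolated points. Mycielski's theorem gives a dense union of Cantor sets $M\subseteq D$, consisting of pairwise non-conjugate subgroups, whose injective $n$-tuples lie in $O_{k,n}$ for all $k,n$.

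We claim that if $M'\subseteq M$ is countable and dense in $D$, then all its injective enumerations lie in $C$. Any injective list of $n$ elements of $M'$ lies in $O_{k,n}$. So $O_k$ contains a nonempty basic open box whose first $n$ sides contain the entries of the list. Since $M'$ has infinitely many points in each nonempty open set, we can extend the list to a finite injective list in $M'$ all of whose continuations lie in $O_k$. Do this for $k=0,1,\dots$, appending the first unused element of $M'$ after each step. This gives one enumeration in $C$, and the claim follows by invariance.

Fix a nowhere dense Cantor set $Q\subseteq M$ and a countable dense set $M_0\subseteq M\setminus Q$. Send $z\in Q^\N$ to the enumeration of $M_0\cup\{z_n\mid n\in\N\}$ obtained by interleaving $z$ with a fixed enumeration of $M_0$ and deleting repetitions. This is a Borel map into $C$. Distinct elements of $M$ are not conjugate, so $z$ and $z'$ give isomorphic $G$-sets exactly when they enumerate the same set. Thus the map is a reduction of $\jump$.
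\end{proof}

\begin{remark}\label{rem:global}
The upper bound in Case 2 holds on all of $\Hom(G,X!)$, for every $G$. If $\Sub(G)$ is uncountable, Mycielski's theorem gives a Cantor set of pairwise non-conjugate subgroups in its perfect kernel. Sending a sequence $z$ in this set to the union of infinitely many copies of each $G/z_n$ reduces $\jump$ to isomorphism. So for such groups the complexity on the whole space is always $\jump$.
\end{remark}

\section{Examples}\label{sec:examples}

Here $S=\Sub(G)$. Recall that the finitely generated subgroups are dense, and that the set $\Env(H)$ of subgroups containing $H$ is open when $H$ is finitely generated. In particular, a finitely generated subgroup with finitely many overgroups is isolated.

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Let $G=G_1*G_2$, and let $W$ be the complement of the closure of the set of isolated subgroups. By \cite[Theorem 1.7(4)]{GKM}, $G$ is not solitary, so $W\ne\emptyset$. The diffuse part and all perfect components lie in $W$. It therefore suffices to show that $W$ is transitive, for then $D=\emptyset$ and $m=1$. Transitivity results of this kind for groups acting on trees are due to Azuelos and Gaboriau \cite{AG}. We give a direct argument.

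Let $V_1,V_2\subseteq W$ be nonempty and open, and choose finitely generated $H_i\in V_i$. These subgroups are not isolated, so they have infinite index. Let $\rho$ be the action on $X=G/H_1\sqcup G\sqcup G/H_2$, and let $x_i$ be the trivial coset in $G/H_i$. For $\pi\in X!$, let $\rho^\pi$ agree with $\rho$ on $G_1$ and with $\pi\rho\pi^{-1}$ on $G_2$. By continuity there is a finite set $B\ni x_1,x_2$ such that $G_{x_i}(\rho^\pi)\in V_i$ whenever $\pi$ fixes $B$ pointwise.

An action of $G$ on $X$ determines a bipartite multigraph. Its vertices are the $G_1$-orbits and the $G_2$-orbits, and each $x\in X$ is an edge joining $G_1x$ to $G_2x$. The connected components correspond to the $G$-orbits. In the graph of $\rho$, choose edges $u_i\in(G/H_i)\setminus B$. Let $w_i$ be an endpoint of $u_i$ that can be reached from the edge $x_i$ without using $u_i$.

The component of the free orbit is a tree without leaves, so it contains a bi-infinite line. On this line choose distinct edges $v_1,v_2\notin B$ such that the endpoint $w'_i$ of $v_i$ facing the other edge has the type opposite to that of $w_i$. This is possible because the two types alternate along the line.

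Take $\pi=(u_1\,v_1)(u_2\,v_2)$. The graph of $\rho^\pi$ is obtained by exchanging the $G_2$-endpoints of $u_i$ and $v_i$, for $i=1,2$. One of the two resulting edges joins $w_i$ to $w'_i$, and the segment from $w'_1$ to $w'_2$ is untouched. So $x_1$ and $x_2$ lie in one orbit of $\rho^\pi$, and a conjugate of $V_1$ meets $V_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Let $G=\langle b,t\mid tb^kt^{-1}=b^l\rangle$. Carderi, Gaboriau, Le Ma\^itre and Stalder \cite[Theorems A and B]{CGLS} prove that the perfect kernel $\mathcal K$ of $\Sub(G)$ is the set of subgroups of infinite index, and that $\mathcal K$ is partitioned into invariant topologically transitive subspaces, all but one of which are open in $\mathcal K$.

The open set $D$ has no isolated points, so it lies in $\mathcal K$. If it met one of the open pieces, the intersection would be a transitive set. Hence $D$ lies in the remaining piece, and would itself be transitive if it were nonempty. So $D=\emptyset$.

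For each prime $r\nmid kl$, consider the nonempty open set
\[ V_r=\{H\mid H\cap\langle b\rangle=\langle b^{klr}\rangle\}. \]
In a finite quotient of $G$ the elements $b^k$ and $b^l$ have the same order, so the order $N$ of $b$ satisfies $\gcd(N,k)=\gcd(N,l)$. As $|k|\ne|l|$, the number $N$ is not a multiple of $kl$. Therefore $V_r$ contains no subgroup of finite index, and hence no isolated point. Since $D=\emptyset$, Lemma \ref{lem:comp}(2) shows that $V_r$ meets a perfect component.

In any action, $t$ maps $\langle b^k\rangle x$ onto $\langle b^l\rangle tx$. So the property that $|\langle b\rangle x|$ is finite and divisible by $r$ depends only on the $G$-orbit of $x$. It follows that $GV_r\cap V_{r'}=\emptyset$ for $r\ne r'$. No component can meet both of these sets, so $m=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
Let $\mathcal N$ be the space of normal subgroups of $\F_2$. Following Cornulier, Guyot and Pitsch \cite{CGP}, we find a nonempty open subset of $\mathcal N$ without isolated points. Miller \cite{Miller} constructed a nontrivial finitely presented group all of whose nontrivial quotients have unsolvable word problem. By the Higman--Neumann--Neumann theorem it embeds in a finitely presented group $\F_2/N_0$. Let $w\in\F_2$ represent one of its nontrivial elements. For each $N$ in the nonempty open set $\{N\in\mathcal N\mid N\supseteq N_0,\ w\notin N\}$, the group $\F_2/N$ has unsolvable word problem. Isolated points of $\mathcal N$ have quotients with solvable word problem \cite{CGP}, so this set is as required.

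Let $\Delta$ be the diagonal of $G=\F_2\times\F_2$. The map $H\mapsto\{g\mid(g,1)\in H\}$ is a homeomorphism from the open set $\Env(\Delta)$ onto $\mathcal N$. Conjugate members of $\Env(\Delta)$ have the same image, so they are equal. A transitive subset of $\Env(\Delta)$ is therefore a single isolated point. By the previous paragraph and Lemma \ref{lem:comp}(3), $D\ne\emptyset$.

The Rips construction \cite{Rips} gives a hyperbolic group mapping onto $G$ with finitely generated kernel $N$. In its space of subgroups, $\Env(N)$ is open, invariant and equivariantly homeomorphic to $\Sub(G)$. So its diffuse part is nonempty too.
\end{proof}

\section{The random graph}\label{sec:graph}

In this section $G$ is finitely generated. A \emph{$G$-graph} is a simple graph with an action of $G$ by automorphisms.

\subsection{The space of types}
For a set $I$, let $\T_I$ be the set of families $t=(H_i,R_{ij})_{i,j\in I}$, with $H_i\in\Sub(G)$ and $R_{ij}\subseteq G$, such that
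\[ H_iR_{ij}H_j=R_{ij}=R_{ji}^{-1},\qquad 1\notin R_{ii}. \]
It is compact in the product topology, and we call its elements \emph{types}. A type $t$ defines a $G$-graph $\Gamma_t$ on $\bigsqcup_iG/H_i$, in which $gH_i$ and $g'H_j$ are adjacent when $g^{-1}g'\in R_{ij}$. Conversely, a $G$-graph with a transversal indexed by $I$ determines a type. Every map $f:J\to I$, injective or not, gives a pullback $f^*t=(H_{f(j)},R_{f(j)f(j')})\in\T_J$. We use this notation for tuples too, and write $t|J$ when $J\subseteq I$.

Given a family $\mathbf s=(s_\lambda)_{\lambda\in\Lambda}$ of subsets of $I$, let $t[\mathbf s]\in\T_{I\sqcup\Lambda}$ be obtained by adding pairwise non-adjacent fixed vertices $v_\lambda$, with $v_\lambda$ adjacent precisely to the vertices of the orbits indexed by $s_\lambda$. The subgroup $G$ is isolated in $\Sub(G)$. So, for finite $I$ and $\Lambda$, the map $t\mapsto t[\mathbf s]$ is a homeomorphism onto a clopen set.

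\begin{lemma}\label{lem:graphmodel}
There are a Polish space $\Omega$ and category preserving maps $p:\Omega\to\Hom(G,\Aut(\R))$ and $q:\Omega\to\T_\N$ with $(\R,p(\omega))\cong\Gamma_{q(\omega)}$ for all $\omega$. Moreover, $\Hom(G,\Aut(\R))$ has a dense isomorphism class.
\end{lemma}
\begin{proof}
Call a $G$-graph \emph{random} if it has infinitely many orbits and its underlying graph is isomorphic to $\R$. Every countable $G$-graph embeds in a random one: for each finite set $B$ of vertices add a free orbit $Gz$ with $gz$ adjacent exactly to $gB$, and repeat this countably many times.

Let $\Omega$ be the space of actions on $\R$ together with a transversal indexed by $\N$, and let $p$ and $q$ give the action and the type. The image of $q$ consists of the types of random $G$-graphs, so it is dense.

Lemma \ref{lem:surgery} holds for actions on $\R$, provided that $X'$ is a random $G$-graph and the sets $R_{jk}$ associated with $(x'_j)$ and with $(x_j)$ also agree on $F^2$. Indeed, \eqref{eq:partial} is then an isomorphism of finite induced subgraphs, and it extends to a graph isomorphism $X'\to\R$. It follows that the $q$-image of a neighborhood of $\omega$ contains all elements of $q(\Omega)$ near $q(\omega)$. So $q$ is category preserving. It also follows that a random $G$-graph containing the disjoint union of a countable dense set of actions has a dense class. This class lies in $p(\Omega)$.

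Let $O$ be a neighborhood of $(\rho,(x_i))$, with $\O$ and $J$ as in the proof of Proposition \ref{prop:model}. To the orbits $Gx_j$, $j\in J$, add fixed vertices $v_j$, with $v_j$ adjacent to $x_k$ exactly when $j=k$. Embed the result in a random $G$-graph and transport it into $\O$, keeping the points $x_j$. The set $W$ of actions in $\O$ that fix the images of all the $v_j$ is nonempty, and it is open because $G$ is finitely generated. For any action in $W$, the points $(x_j)_{j\in J}$ lie in distinct orbits. Hence $p(O)\supseteq W\cap p(\Omega)$, and $p$ is category preserving.
\end{proof}

By Lemmas \ref{lem:transfer} and \ref{lem:vaught}, we may now work with the relation $\Gamma_t\cong\Gamma_{t'}$ on $\T_\N$. For lower bounds it is enough to consider comeager Borel sets invariant under permutations of $\N$.

Call $t\in\T_n$ \emph{small} if every $H_i$ is finitely generated and every $H_i\backslash G/H_j$ is finite. A small type is isolated. Indeed, each $H_i$ has finitely many overgroups and so is isolated, and once the $H_i$ are fixed there are finitely many choices for the $R_{ij}$. The next lemma corresponds to one direction of \cite[Proposition 5.2]{GKM}.

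\begin{lemma}\label{lem:small}
If the small types are dense in every $\T_n$, then $\T_\N$ has a comeager isomorphism class.
\end{lemma}
\begin{proof}
Restrictions of small types are small. So, for each $n$, the condition that $t|n$ is small is open and dense in $\T_\N$. For a small $u\in\T_{n+1}$ and an injective $n$-tuple $\bar\imath$, consider the condition: if $\bar\imath^*t=u|n$, then $(\bar\imath,j)^*t=u$ for some $j$ outside $\bar\imath$. It is open because $u$ and $u|n$ are isolated. It is dense because we can redefine $t$ at a large index $j$. There are countably many conditions of these two sorts. By back and forth, any two types satisfying all of them differ by a permutation of $\N$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $U\subseteq\T_n$ be a clopen set containing no small type. A generic $t\in\T_\N$ has the following property:
\begin{itemize}
\item[$(*_U)$] if $\bar\imath,\bar\jmath$ are disjoint injective $n$-tuples and $\bar\imath^*t\in U$, then $\Gamma_{\bar\imath^*t}\not\cong\Gamma_{\bar\jmath^*t}$.
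\end{itemize}
\end{lemma}
\begin{proof}
If $(*_U)$ fails then, after reordering $\bar\jmath$, there are $g_1,\dots,g_n\in G$ with
\[ \bar\imath^*t\in U,\qquad H_{i_k}=g_kH_{j_k}g_k^{-1},\qquad R_{i_ki_l}=g_kR_{j_kj_l}g_l^{-1}\qquad(k,l\le n). \]
For fixed $\bar\imath,\bar\jmath,\bar g$ these conditions define a closed set. It suffices to show that its interior $V$ is empty.

Suppose that $t\in V$. Replacing each $H_{i_k}$ by a large enough finitely generated subgroup, and keeping all other data, gives another type in $V$. Its restriction to $\bar\imath$ is not small, so some $H_{i_k}\backslash G/H_{i_l}$ is now infinite. Choose a double coset which, together with its inverse, avoids a given finite set containing $1$. Switch its membership in $R_{i_ki_l}$, and that of its inverse in $R_{i_li_k}$. If the finite set is large, the resulting type is still in $V$. But we have changed $\bar\imath^*t$ without changing $\bar\jmath^*t$, contrary to the displayed equations.
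\end{proof}

\subsection{A continuum of orbits}
Let $K=\N\times2^\N$. A \emph{cylinder} is a set $\{j\}\times[w]$, where $[w]$ is the set of extensions of a finite binary word $w$. Put $c_j=\{j\}\times2^\N$.

Let $A\subseteq K$ be countable and dense. A countable, possibly empty, family $(s_\lambda)_{\lambda\in\Lambda}$ of subsets of $A$ is \emph{independent} if, for all disjoint finite $\Lambda_0,\Lambda_1\subseteq\Lambda$, the set
\[ \{a\in A\mid a\notin s_\lambda\text{ for }\lambda\in\Lambda_0,\ a\in s_\lambda\text{ for }\lambda\in\Lambda_1\} \]
is dense in $K$.

\begin{lemma}\label{lem:borel}
Let $C\subseteq\T_\N$ be comeager and permutation-invariant, and let $U\subseteq\T_n$ be nonempty and clopen, with $n\ge1$. There is $\theta=(H_a,R_{ab})\in\T_K$ such that:
\begin{enumerate}
\item $a\mapsto(H_a,R_{aa})$ is continuous, and $(a,b)\mapsto R_{ab}$ is continuous off the diagonal;
\item $\bar a^*\theta\in U$ for all $\bar a\in c_1\times\dots\times c_n$;
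\item for every countable dense $A\subseteq K$ and every independent family $\mathbf s=(s_\lambda)_{\lambda\in\Lambda}$ of subsets of $A$, the type $(\theta|A)[\mathbf s]$ lies in $C$ under any identification of $A\sqcup\Lambda$ with $\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\supseteq\bigcap_kO_k$, where the $O_k$ are dense, open and decreasing. An \emph{approximation} is a pair $(I,V)$, where $I$ is a nonempty finite set of disjoint cylinders and $V\subseteq\T_I$ is nonempty and clopen. Let $\Theta(I,V)$ be the set of $\theta\in\T_K$ such that $f^*\theta\in V$ for every $f:I\to K$ with $f(c)\in c$ for all $c$. This set is closed. It is nonempty, since we can pull back an element of $V$ along a map $K\to I$ that sends the points of each $c\in I$ to $c$.

Starting from $(\{c_1,\dots,c_n\},U)$, we construct approximations for which the sets $\Theta(I,V)$ decrease. Stage $k$ has three steps.

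\emph{Splitting.} If $c_k$ is not yet covered, add it to $I$, with no condition on the new coordinate. Then split every cylinder into its two halves, and call the resulting family $I_k$. The new $V$ consists of the types for which every selection of one half of each cylinder gives an element of the old $V$. It is clopen, and it contains the pullbacks of the elements of the old $V$.

\emph{Meeting $O_k$.} A \emph{task} consists of a number $0\le r\le k$, a family $\mathbf u=(u_1,\dots,u_r)$ of subsets of $I_k$, and a linear order on $I_k\sqcup\{1,\dots,r\}$. We treat the finitely many tasks in turn. Let $(I,V)$ be the current approximation, so that $I\supseteq I_k$. Put $I\setminus I_k$ at the end of the order. This identifies $V[\mathbf u]$ with a nonempty open subset of some $\T_N$. As $O_k$ is dense and open, there are $N'\ge N$ and a nonempty clopen $W\subseteq\T_{N'}$ which projects into $V[\mathbf u]$ and whose preimage in $\T_\N$ lies in $O_k$. Label the new indices by unused cylinders $c_j$, obtaining $I'\supseteq I$. Shrink $W$ so that it decides which new orbits are adjacent to each of the $r$ fixed vertices. Then
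\[ W=V'[\mathbf u'] \]
for a nonempty clopen $V'\subseteq\T_{I'}$ projecting into $V$, and sets $u'_e\subseteq I'$ with $u'_e\cap I=u_e$. Continue with $(I',V')$.

\emph{Deciding.} Shrink $V$ so that it decides the membership of the first $k$ elements of $G$ in every $H_c$ and $R_{cc'}$.

By compactness of $\T_K$, some $\theta$ lies in all the sets $\Theta(I,V)$. It satisfies (2) by the choice of the first approximation. It satisfies (1) by the deciding steps, since every point is eventually covered and distinct points eventually lie in distinct cylinders.

To prove (3), take a finite injective list in $A\sqcup\Lambda$, and let $\lambda_1,\dots,\lambda_r$ be its entries from $\Lambda$. For all large $k$, we have $r\le k$ and the entries from $A$ lie in distinct members of $I_k$. Let $u_e$ be the set of cylinders of those entries that belong to $s_{\lambda_e}$. Consider a task with this $\mathbf u$ whose order begins with the cylinders and numbers corresponding to the list. Let $I',V',\mathbf u'$ be the result of treating it.

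By independence, in each $c\in I'$ not represented in the list we can choose $a\in A\cap c$ such that $a\in s_{\lambda_e}\iff c\in u'_e$ for all $e$. Append these points in the prescribed order. Since $\theta\in\Theta(I',V')$, the restriction of $(\theta|A)[\mathbf s]$ to the longer list lies in $V'[\mathbf u']$. Thus every enumeration beginning with this list gives an element of $O_k$.

Repeat this with $k\to\infty$, appending the first unused element of $A\sqcup\Lambda$ each time. We obtain one enumeration that gives an element of $C$, and (3) follows by invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}
The two alternatives clearly exclude each other. Suppose that there is no comeager class. By Lemma \ref{lem:small}, there is a least $n\ge1$ for which $\T_n$ has a nonempty clopen subset $U$ without small types. No type in $U$ has a coordinate $H_i=G$. Otherwise it would have the form $t[s]$ with $t\in\T_{n-1}$. By minimality of $n$ we could approximate $t$ by a small type $t'$ with $t'[s]\in U$, and $t'[s]$ would be small.

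Let $C\subseteq\T_\N$ be a permutation-invariant comeager Borel set. By Lemma \ref{lem:rigid} we may assume that all its elements satisfy $(*_U)$. Take $\theta$ from Lemma \ref{lem:borel}. We will reduce $\jjump$ to isomorphism on $C$, using Hausdorff's construction of an independent family.

Enumerate the cylinders as $K_0,K_1,\dots$, and choose pairwise disjoint Cantor sets, one in each $K_j$. Using these, fix a Borel injection $\iota$ from the space of triples
\[ (j,\bar b,P),\qquad j\in\N,\quad\bar b\in(2^\N)^r,\quad P\subseteq\{0,1\}^r,\quad r\ge1, \]
into $K$, with $\iota(j,\bar b,P)\in K_j$. Let $\B$ be a nonempty countable set of nonempty countable subsets of $2^\N$, and let $B=\bigcup\B$. Define
\begin{align*}
A&=\{\iota(j,\bar b,P)\mid\text{all entries of }\bar b\text{ lie in }B\},\\
s_\beta&=\{\iota(j,\bar b,P)\in A\mid(1_\beta(b_1),\dots,1_\beta(b_r))\in P\}\qquad(\beta\in\B).
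\end{align*}
The set $A$ is countable and dense. Given finitely many distinct $\beta\in\B$, there is a tuple $\bar b$ in $B$ on which their indicator functions are distinct. By choosing $P$ we can then prescribe the membership of $\iota(j,\bar b,P)$ in each of the corresponding sets $s_\beta$, for every $j$. So $\mathbf s=(s_\beta)_{\beta\in\B}$ is independent.

Let $\Gamma(\B)$ be the $G$-graph of $(\theta|A)[\mathbf s]$. From a code for $\B$ we can list $A\sqcup\B$ without repetitions in a Borel way. By Lemma \ref{lem:borel}, this defines a Borel map into $C$, and the isomorphism class of its value depends only on $\B$.

Conversely, suppose that $\phi:\Gamma(\B)\to\Gamma(\B')$ is an isomorphism. It induces a bijection $\psi:A\sqcup\B\to A'\sqcup\B'$ between the sets of orbits. We claim that for some $k\in\{1,\dots,n\}$, only finitely many points of $A\cap c_k$ are moved by $\psi$. If not, we can choose $a_k\in A\cap c_k$ one at a time so that the tuples $\bar a$ and $\psi(\bar a)$ are disjoint. We have $\bar a^*\theta\in U$. None of the corresponding orbits is a single vertex, so $\psi(\bar a)$ lies in $A'$. Then $\theta|(A\cup A')$ violates $(*_U)$. This contradicts Lemma \ref{lem:borel}(3) for the empty family, and proves the claim.

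Hence $\psi$ is the identity on $A\cap K_j$ for some $j$. For $b\in B$, the point $\iota(j,(b),\{1\})$ therefore lies in $A'$, so $b\in B'$. By symmetry, $B=B'$ and $A=A'$.

Let $\beta\in\B$. Among the orbits indexed by $A\cap K_j$, the fixed vertex $\phi(v_\beta)$ is adjacent exactly to those indexed by $s_\beta$. Both $s_\beta$ and $A\setminus s_\beta$ are dense. On the other hand, for any $a\in A$ the set $\{a'\mid1\in R_{aa'}\}$ is clopen in $K\setminus\{a\}$, by Lemma \ref{lem:borel}(1). So $\psi(\beta)\notin A$. Thus $\psi(\beta)=\beta'\in\B'$, and $s_\beta\cap K_j=s_{\beta'}\cap K_j$. Testing this on the points $\iota(j,(b),\{1\})$ gives $\beta=\beta'$. So $\B\subseteq\B'$, and by symmetry $\B=\B'$. This proves the dichotomy.

\medskip
Finally, let $G$ be a Tarski monster \cite{Ol}: an infinite simple group all of whose proper nontrivial subgroups have the same prime order $\ell$. It is finitely generated. It has infinitely many subgroups of order $\ell$, and they are isolated, self-normalizing, and intersect trivially in pairs. For each such $H$, the types in $\T_1$ with stabilizer $H$ form a nonempty clopen set $U_H$ without small types. The argument above therefore gives the lower bound $\jjump$.

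For the upper bound, call a vertex $y$ \emph{marked} if $|G_y|=\ell$, and put
\[ \tp(y)=(G_y,\{g\mid y\text{ is adjacent to }gy\})\in\T_1. \]
A generic $t$ satisfies every $(*_{U_H})$. Two marked vertices of $\Gamma_t$ with the same type then lie in the same orbit. As their common stabilizer is self-normalizing, they are equal.

For distinct vertices $x,x'$, the set $\{g\mid gx=x'\}$ is finite and omits $1$. So some $H$ of order $\ell$ satisfies $x'\notin Hx$. At an arbitrarily large index, we can put an orbit $G/H$ whose base point is adjacent exactly to $Hx$. The existence of a marked vertex adjacent to $x$ and not to $x'$ is an open condition. Hence, for generic $t$, such a vertex exists for all distinct $x,x'$.

On a comeager Borel set, therefore, the map
\[ \sigma(x)=\{\tp(y)\mid y\text{ is marked and adjacent to }x\} \]
is injective on the vertices of $\Gamma_t$. A complete invariant of $\Gamma_t$ is then the set of all
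\[ \bigl(\sigma(x),\ \sigma(x'),\ \{g\mid gx=x'\},\ \varepsilon(x,x')\bigr), \]
where $x,x'$ are vertices and $\varepsilon(x,x')\in\{0,1\}$ records adjacency. Each such tuple is coded by a countable subset of $2^\N$, in a Borel way. This is a reduction to $\jjump$. \qed

\begin{remark}
Theorem \ref{thm:graph} fails for $\F_\infty$. A basic open subset of $\Hom(\F_\infty,\Aut(\R))$ leaves almost all generators unconstrained. So a generic action is transitive, and a fixed vertex has any prescribed stabilizer only on a nowhere dense set. The second fact shows that every class is meager. By the first, taking the type of a fixed vertex reduces isomorphism on a comeager set to a countable Borel equivalence relation, and $\jjump$ does not reduce to such a relation.
\end{remark}

\end{document}
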